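\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\def\R{\mathbb{R}}
\def\p{\partial}
\def\dd{\mathrm{d}}

\begin{document}

\title{Plane curves, linearisable Abel equations\\ and the Kudashev equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Opanasenko and Ferapontov solved $\mathrm{SL}(2,\R)$-invariant third-order ODEs, the Abel equations obtained from them, and the Kudashev equation in terms of second-order linear equations. We give short proofs of these results, with all calculations done by hand. The linearisation theorem follows from writing the curvature of one plane curve in two parameters. This also gives a closed formula for the linear equation. The solution of the Kudashev equation follows from a single polynomial identity.
\end{abstract}

\section{Introduction}

The Abel equations
\[
u'=f_3(x)u^3+f_2(x)u^2+f_1(x)u+f_0(x),
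\]
unlike Riccati equations, can seldom be reduced to linear ones. Opanasenko and Ferapontov~\cite{OF} found a two-parameter family for which this is possible. It comes from their linearisation theorem for $\mathrm{SL}(2,\R)$-invariant third-order ODEs, which they trace to Clarkson and Olver~\cite{CO}. The principal application is the Kudashev equation,
\begin{equation}\label{Kud}
\frac{\dd R}{\dd z}=\frac{486R^4-171R^2+9zR+5}{9(54R^3-9R+z)(2R+3z)},
\end{equation}
which governs the phase of the large-time oscillations in the Gurevich--Pitaevskii solution of the KdV equation~\cite{GST}. Its general solution was obtained in~\cite{OF} in the form
\begin{equation}\label{KudSol}
\begin{gathered}
R=\frac{\epsilon\sqrt{15}\,w}{3\sqrt{144s(s-1)w_s^2+5w^2}},\\
z=-8\epsilon\sqrt{15}\,\frac{144s^2(s-1)w_s^3-72s(s-1)ww_s^2+\frac5{12}w^3}{3(144s(s-1)w_s^2+5w^2)^{3/2}},
\end{gathered}
\end{equation}
where $\epsilon=\pm1$ and
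\begin{equation}\label{KudHyp}
s(1-s)w_{ss}+\Big(\frac12-\frac56s\Big)w_s+\frac{35}{144}w=0.
\end{equation}

The proof in~\cite{OF} is a chain of substitutions. An ansatz is differentiated three times, the invariants are rewritten in new variables, an algebraic system is solved for the hypergeometric parameters, and a point transformation leads to~\eqref{Kud}.

In this paper we regard a pair of solutions of the linear equation as a plane curve. The nonlinear equation and the condition on the coefficients of the linear equation are then the same relation for the curvature of this curve, written in two parameters. Only elementary facts about ODEs are used.

Section~\ref{sec:Method} proves the linearisation theorem and deduces the solution of the Abel equations. Section~\ref{sec:Known} compares the argument with earlier ones. Section~\ref{sec:Kud}, which can be read on its own, proves~\eqref{KudSol}. The extended form of the linearisation theorem is derived in Section~\ref{sec:Gen}, and Section~\ref{sec:Concl} contains closing remarks.

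\section{Heart of the argument}\label{sec:Method}

All considerations are local, and all functions are real and smooth. A prime stands for $\dd/\dd z$. The group $\mathrm{SL}(2,\R)$ acts on functions $g(z)$ by
\begin{equation}\label{sym}
z\mapsto\frac{az+b}{cz+d},\qquad g\mapsto(cz+d)^2g+c(cz+d),\qquad ad-bc=1.
\end{equation}
We assume $g'\ne g^2$ and put
\[
I_2=\frac{(g''-6gg'+4g^3)^2}{(g'-g^2)^3},\qquad
I_3=\frac{g'''-12gg''-6(g')^2+48g^2g'-24g^4}{(g'-g^2)^2}.
\]
A basis $w,\tilde w$ of solutions of a linear equation
\begin{equation}\label{lin}
w_{ss}+pw_s+qw=0,\qquad q\neq0,
\end{equation}
defines, where $w\neq0$, a function $g(z)$ by
\begin{equation}\label{sub}
z=\frac{\tilde w}{w},\qquad g=\frac{ww_s}{W},\qquad W=w\tilde w_s-\tilde ww_s.
\end{equation}
We use the abbreviations
\[
q_1=q_s+2pq,\qquad q_2=(q_1)_s+3pq_1=q_{ss}+2p_sq+5pq_s+6p^2q.
\]
The next statement is Theorem~1 of~\cite{OF}. Part~(iii) makes precise its assertions that the solution is general and that $p,q$ can be reconstructed.

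\medskip
\noindent{\bf Theorem 1.} {\it
{\rm(i)} An equation $F(z,g,g',g'',g''')=0$ invariant under~\eqref{sym} is equivalent to an equation ${\cal F}(I_2,I_3)=0$ in each region where $g'-g^2$ and $g''-6gg'+4g^3$ have fixed signs.

{\rm(ii)} The solutions of ${\cal F}(I_2,I_3)=0$ are exactly the functions~\eqref{sub} for which
\begin{equation}\label{cond}
{\cal F}\big(-q_1^2/q^3,\ -q_2/q^2\big)=0.
\end{equation}

{\rm(iii)} Let $(J(s),L(s))$ be an arc of the curve ${\cal F}=0$ with $JJ_s(2L-3J)\ne0$. The solutions for which $(I_2,I_3)$ lies on this arc are exactly the functions~\eqref{sub} given by the bases of the single equation~\eqref{lin} with
\begin{equation}\label{pq}
q=-\frac{\mu^2}{J},\qquad p=\frac12\Big(\mu-\frac{q_s}{q}\Big),\qquad\text{where}\quad \mu=\frac{J_s}{2L-3J}.
\end{equation}}

\centerline{\bf Proof:}
\medskip

\noindent We begin with (ii). Consider a plane curve $\Gamma=(w,\tilde w)$ with $wW\ne0$. In any parameter $s$ the vectors $\Gamma,\Gamma_s$ are independent, so $\Gamma_{ss}+p\Gamma_s+q\Gamma=0$ for unique $p,q$, and $W_s=-pW$. The derivation
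\[
\p=\frac1W\frac{\dd}{\dd s}
\]
does not depend on the parameter, because $W\dd s=w\,\dd\tilde w-\tilde w\,\dd w$. It obeys the rule $\p(f/W^n)=(f_s+npf)/W^{n+1}$. Hence $\p^2\Gamma=K\Gamma$, where
\[
K=-\frac{q}{W^2},\qquad \p K=-\frac{q_1}{W^3},\qquad \p^2K=-\frac{q_2}{W^4}.
\]
The relation $\p^2\Gamma=K\Gamma$ shows that the curvature $K$ does not depend on the parameter. Neither, therefore, do
\begin{equation}\label{two}
\frac{(\p K)^2}{K^3}=-\frac{q_1^2}{q^3},\qquad \frac{\p^2K}{K^2}=-\frac{q_2}{q^2}.
\end{equation}

Now take $z$ as the parameter, which is allowed since $z_s=W/w^2$. Formulae~\eqref{sub} say that $\tilde w=zw$ and $w'=gw$, so every function $g$ comes from a curve. The operator $\dd/\dd z-g$ sends $\tilde w$ to $w$ and $w$ to $0$. Its square thus annihilates $\Gamma$, and in this parameter
\[
p=-2g,\qquad q=g^2-g',\qquad W=w^2.
\]
Then $-q_1=4gq-q'=g''-6gg'+4g^3$, and $-q_2=6gq_1-q_1'$ is the numerator of~$I_3$. So the quantities~\eqref{two} are $I_2$ and $I_3$. This proves (ii).

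\smallskip
(i) The linear map $(w,\tilde w)\mapsto(c\tilde w+dw,\,a\tilde w+bw)$ multiplies $w$ by $cz+d$ and $\dd z$ by $(cz+d)^{-2}$. It therefore acts on $z$ and $g=w'/w$ by~\eqref{sym}. It preserves $\p$ and $K$. Hence it preserves $I_2$, $I_3$ and the signs $\epsilon_0,\epsilon_1$ of $K,\p K$, which are the two signs in the statement.

Given a 3-jet of $g$, a translation makes $z=0$. The map with $a=d=1$, $b=0$, $c=-g$ then makes $g=0$, and a scaling makes $g'=\epsilon_0$. At the resulting jet $I_2=\epsilon_0(g'')^2$ and $I_3=g'''-6$. Thus we can take
\[
{\cal F}(I_2,I_3)=F\big(0,\,0,\,\epsilon_0,\,\epsilon_1\sqrt{|I_2|},\,I_3+6\big).
\]

(iii) Put $m=K_s/K=q_s/q+2p$. Then $q_1=mq$ and $2q_2=2m_sq-mq_s+3m^2q$, so~\eqref{two} gives, in any parameter,
\begin{equation}\label{m}
I_2=-\frac{m^2}{q},\qquad 2I_3-3I_2=\frac{mq_s-2m_sq}{q^2},\qquad (I_2)_s=(2I_3-3I_2)\,m.
\end{equation}
By the first and third relations, $(I_2,I_3)=(J(s),L(s))$ holds identically if and only if $m=\mu$ and $q=-\mu^2/J$. This is~\eqref{pq}. Finally, for a solution whose invariants lie on the arc, the equation $J(s)=I_2(z)$ does define a parameter~$s$. Indeed, $I_2(2I_3-3I_2)\neq0$, so~\eqref{m} in the parameter $z$ gives $I_2'\ne0$.\hfill$\square$

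\medskip
\noindent{\bf Remark.} By~\eqref{m}, part (iii) applies to any solution near a point where $I_2'\neq0$. Suppose instead that $I_2$ is constant. The form $q\,\dd s^2=-K(W\dd s)^2$ does not depend on the parameter, so
\begin{equation}\label{quad}
q=(g^2-g')z_s^2,
\end{equation}
and we can choose $s$ with $q=\pm1$. Then $I_2=-4p^2/q$, so $p$ is constant too. Conversely, constant $p,q$ give $I_2=-4p^2/q$ and $I_3=-6p^2/q$.

\medskip
We turn to the Abel equations. For constants $c_1,c_2$ write
\[
\kappa=2c_1+3,\qquad \Omega=\omega(\omega-1),\qquad \nu=2\omega-1.
\]
In this notation the equation $A_{c_1,c_2}$ of~\cite{OF} is
\begin{equation}\label{Abel}
\psi_\omega-\Omega(2\kappa\nu^2-c_2\Omega)\psi^3+(2\kappa\nu-1)\psi^2+\frac{3\nu-\kappa}{2\Omega}\,\psi=0.
\end{equation}

\noindent{\bf Theorem 2.} {\it Let $\kappa c_2\ne0$, and let~\eqref{lin} be either of the equations
\begin{gather}
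s(1-s)w_{ss}+\Big(\frac12-\Big(1+\frac1{2\kappa}\Big)s\Big)w_s-\frac{w}{2\kappa c_2}=0,\label{hyp}\\
w_{ss}+w_s+\frac{2\kappa}{c_2}\,w=0.\label{const}
\end{gather}
Then, wherever the denominators are nonzero, the formulae
\begin{equation}\label{par}
\omega=\frac{y^2}{y^2-q},\qquad \psi=\frac{(y^2-q)^3}{y^2(2qy^2+q_1y+2q^2)},\qquad y=\frac{w_s}{w},
\end{equation}
define a solution of~\eqref{Abel}. Away from isolated points, every nonzero solution has this form.}

\medskip
\centerline{\bf Proof:}
\medskip

\noindent The reduction variables of~\cite{OF} are $\omega=g^2/g'$ and $\psi=g'/(g\omega')$. Equivalently,
\begin{equation}\label{red}
\frac{\dd g}{g}=\psi\,\dd\omega,\qquad g\,\dd z=\omega\psi\,\dd\omega.
\end{equation}
Integrating~\eqref{red}, we see that every function $\psi(\omega)$ with $\Omega\psi\ne0$ comes from some~$g$. Since $y=gz_s$, relations~\eqref{quad} and~\eqref{red} give $1/\omega=1-q/y^2$ and $\psi=y/(\omega\omega_s)$. From $y_s=-y^2-py-q$ we get $\omega_s=\omega^2(2qy^2+q_1y+2q^2)/y^3$. Thus~\eqref{par} is~\eqref{sub} in the new variables.

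To identify the equation, take $\omega$ itself as the parameter on $\Gamma$. We have $K=g^2(1-\omega)/(\omega w^4)$ and $\dd w/w=g\,\dd z$, so~\eqref{quad} and~\eqref{red} give
\[
q=\Omega\psi^2,\qquad m=\frac1\Omega-2\nu\psi.
\]
Using $\Omega_\omega=\nu$ and $\nu^2=4\Omega+1$, we obtain from~\eqref{m}
\begin{align*}
q\,(I_3+c_1I_2+c_2)&=\Big(\frac{mq_\omega}{2q}-m_\omega\Big)-\frac\kappa2m^2+c_2q\\
&=\Big(\frac{\psi_\omega}{\Omega\psi}-\frac\psi\Omega+\frac{3\nu}{2\Omega^2}\Big)-\frac\kappa2\Big(\frac1\Omega-2\nu\psi\Big)^2+c_2\Omega\psi^2.
\end{align*}
Multiplied by $\Omega\psi$, this is the left-hand side of~\eqref{Abel}. So, for all $c_1,c_2$, equation~\eqref{Abel} is the equation $I_3+c_1I_2+c_2=0$.

Parametrise this line by $J=\dfrac{2c_2s}{\kappa(1-s)}$ with $s\ne0,1$. This omits only the values $I_2=0$ and $I_2=-2c_2/\kappa$. Then $2L-3J=-\kappa J-2c_2=2c_2/(s-1)$, and~\eqref{pq} reads
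\[
\mu=\frac1{\kappa(s-1)},\qquad q=-\frac1{2\kappa c_2\,s(1-s)},\qquad p=\frac1{2s}+\frac{1+1/\kappa}{2(s-1)}.
\]
These are the coefficients of~\eqref{hyp}. Solutions of~\eqref{Abel} are analytic, so a nonconstant $I_2$ takes the omitted values only at isolated points. Elsewhere Theorem~1(iii) applies.

By the Remark, solutions with constant $I_2$ correspond to constants $p,q$ with $c_2q=2\kappa p^2$. Here $p\neq0$, and rescaling $s$ so that $p=1$ gives~\eqref{const}.\hfill$\square$

\medskip
Equation~\eqref{hyp} is hypergeometric, with $\alpha+\beta=1/(2\kappa)$, $\alpha\beta=1/(2\kappa c_2)$ and $\gamma=1/2$. Replacing $s$ by $1-s$ or by $(1-2s)^2$ gives the other two hypergeometric equations of~\cite{OF}; they describe the same curves $\Gamma$. Equation~\eqref{const} gives the algebraic solution $\kappa I_2+2c_2=0$, that is, $\kappa(1-2\nu\Omega\psi)^2=2c_2\Omega^3\psi^2$.

\section{Relation to known proofs}\label{sec:Known}

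The proof of Theorem~1 in~\cite{OF} finds $g',g'',g'''$ from~\eqref{sub} by the chain rule and inserts them in $I_2,I_3$, where all terms containing $w_s$ cancel. It establishes the sufficiency of~\eqref{cond}. In the proof above, the expression $ww_s/W$ is never differentiated, so these terms do not arise. The same argument gives the invariance of $I_2,I_3$ and the converse. Formula~\eqref{pq} then replaces the algebraic system for $\alpha,\beta,\gamma$ and its four cases.

The ingredients are classical. The form $W\dd s$ and the function $K$ are, up to sign, the arc element and the curvature of equi-centro-affine geometry; see e.g.~\cite{P}. The recursion for $q,q_1,q_2$ in the parameter $z$ is Dubrovin's covariant differentiation~\cite{D}. The closest argument we know is that of Bihun and Chakravarty~\cite{BC}, who use this recursion to pass between two coordinates for the Chazy~XII equation. They work with the transformation laws of affine and projective connections, the Schwarzian derivative, and its relation to a Schr\"odinger equation. Here the equation $\p^2\Gamma=K\Gamma$ takes the place of all three.

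Clarkson and Olver~\cite{CO} recover solutions from a reduced equation by two quadratures and a linear equation. Ruiz and Muriel~\cite{RM} obtain parametric solutions from a linear equation with no further integration, by first constructing a complete set of first integrals. Theorem~1(iii) is a direct route to a result of that kind.

For the Kudashev equation, Suleimanov and Shavlukov~\cite{SS} found a hypergeometric first integral by computer algebra. A method of Demina and Nechitailo, based on non-polynomial invariants, is described in~\cite[Section~2.2]{G}. Garifullin~\cite[Proposition~2.1]{G} reduces~\eqref{Kud} directly to a Riccati equation. His proof calls for substituting the change of variables into~\eqref{Kud} and computing a Jacobian, and it leads to a hypergeometric equation different from~\eqref{KudHyp}. The next section shares the idea of a direct reduction, and his variable $\theta$ is related to ours by $(2/\theta-1)^2=s/(s-1)$. What we add is identity~\eqref{key}, which replaces the substitution by a check of three coefficients and also yields the algebraic solution. Our coordinates are rational in $R,z$, so they remain real for $3R^2>1$.

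\section{The Kudashev equation}\label{sec:Kud}

In this section $z$ is the variable of~\eqref{Kud}. Put
\[
X=1-3R^2,\qquad Y=z+14R^3-4R,\qquad \Delta=27Y^2-20X^3.
\]
These polynomials come from the cubic $C^3-5XC+5Y$ that determines the elliptic wave in the Gurevich--Pitaevskii problem. It was noted in~\cite{OF}, as a consequence of~\eqref{KudSol}, that $27Y^2/(20X^3)=s/(s-1)$. We take this relation as the definition of~$s$.

\medskip
\noindent{\bf Theorem 3.} {\it The curve $\Delta=0$ is an integral curve of~\eqref{Kud}. So is the curve~\eqref{KudSol} for every nonzero solution of~\eqref{KudHyp}, where $s\ne0,1$ and the radicand is positive. Away from isolated points, every solution of~\eqref{Kud} is of one of these two kinds.}

\medskip
\centerline{\bf Proof:}
\medskip

\noindent Let a dot denote the vector field for which $\dot R$ and $\dot z$ are the numerator and the denominator in~\eqref{Kud}. In terms of $X$ and $Y$,
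\[
\dot R=9RY+5X(1-24R^2),\qquad \dot z=9(Y+40R^3-5R)(3Y+14RX).
\]
We claim that
\begin{equation}\label{key}
X\dot Y-\tfrac32Y\dot X=\Delta.
\end{equation}
The left-hand side equals $X\dot z+\big(9RY+(42R^2-4)X\big)\dot R$. This is quadratic in~$Y$, with coefficients
\begin{align*}
Y^2:&\quad 27X+81R^2=27,\\
Y^1:&\quad 9RX\big[14X+3(40R^2-5)+5(1-24R^2)+42R^2-4\big]=0,\\
Y^0:&\quad 5X^2\big[126R^2(8R^2-1)+(42R^2-4)(1-24R^2)\big]=-20X^3,
\end{align*}
which proves~\eqref{key}.

Where $RXY\Delta\ne0$, define $s$ and $y$ by the first two of the relations
\begin{equation}\label{sy}
\frac{s}{s-1}=\frac{27Y^2}{20X^3},\qquad Y=-8syRX,\qquad s(s-1)y^2=\frac{5X}{432R^2}.
\end{equation}
Given the second relation, the first and third are equivalent. The last two can be solved for $R$ and $z$. With $D=144s(s-1)y^2+5$ they give
\begin{equation}\label{inv}
R^2=\frac5{3D},\qquad z=R(4-14R^2-8syX)=-\frac{8R}{D}\Big[\big(sy-\tfrac12\big)(D-5)+\tfrac5{12}\Big].
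\end{equation}
So for each sign of $R$, the functions $s,y$ are coordinates, with range $s(s-1)y\ne0$, $D>0$. For $y=w_s/w$, formulae~\eqref{inv} are~\eqref{KudSol}.

By~\eqref{key}, the logarithmic derivative of the first relation~\eqref{sy} is
\[
-\frac{\dot s}{s(s-1)}=\frac{2\Delta}{XY}.
\]
Since $(s-1)\Delta=20X^3$, this gives $\dot s=5X/(Ry)\ne0$, and $s$ is a parameter on the integral curves. The logarithmic derivative of $X/R^2$ is $-2\dot R/(RX)$, and $\dot R=5X^2-(72sy+105)R^2X$. Hence the third relation~\eqref{sy} gives
\[
y_s+\frac y2\Big(\frac1s+\frac1{s-1}\Big)=-\frac{y^2\dot R}{5X^2}=-y^2+\frac{72sy+105}{432\,s(s-1)},
\]
that is,
\[
y_s+y^2+\Big(\frac1{2s}+\frac1{3(s-1)}\Big)y+\frac{35}{144\,s(1-s)}=0.
\]
This is~\eqref{KudHyp} written for $y=w_s/w$. So the integral curves in the region $RXY\Delta\ne0$ are exactly the curves~\eqref{KudSol}. By continuity, these curves remain integral at the isolated zeros of $ww_s$.

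It remains to consider the excluded set. Identity~\eqref{key} gives $X\dot\Delta=(54Y+3\dot X)\Delta$, so $\Delta=0$ is an integral curve. None of $R,X,Y$ vanishes identically on a solution, because $\dot R=5$ on $R=0$, $\dot R=9RY$ on $X=0$, and $\dot Y=-20X^2$ on $Y=0$. Solutions are analytic. Therefore, unless $\Delta\equiv0$, the product $RXY\Delta$ has only isolated zeros along a solution.\hfill$\square$

\medskip
For $c_1=-3$ and $c_2=24/35$, equation~\eqref{hyp} is~\eqref{KudHyp}. Thus~\eqref{Kud} and $A_{-3,24/35}$ are the same Riccati equation in different coordinates, which accounts for the point transformation between them in~\cite{OF}.

\section{Extension of the linearisation theorem}\label{sec:Gen}

Theorem~2 of~\cite{OF} allows an additional function $r(s)$ in the parametrisation. It needs no new calculation of the invariants.

\medskip
\noindent{\bf Theorem 4.} {\it Theorem~1 remains true for the parametrisation
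\begin{equation}\label{subr}
z=\frac{\tilde w}{w},\qquad g=\frac{ww_s+rw^2}{W},
\end{equation}
if the conditions on $p,q$ are imposed on $\tilde p=p-2r$ and $\tilde q=q-pr+r^2-r_s$ instead.}

\medskip
\centerline{\bf Proof:}
\medskip

\noindent Formulae~\eqref{subr} are~\eqref{sub} for the curve $\mathrm e^{\int r\,\dd s}\,\Gamma$. This curve is annihilated by
\[
\Big(\frac{\dd}{\dd s}-r\Big)^2+p\Big(\frac{\dd}{\dd s}-r\Big)+q=\frac{\dd^2}{\dd s^2}+\tilde p\,\frac{\dd}{\dd s}+\tilde q,
\]
and Theorem~1 applies to it.\hfill$\square$

\section{Conclusion}\label{sec:Concl}

We close with two remarks.
\begin{itemize}
\item Formula~\eqref{pq} involves no integration and does not require $\cal F$ to be linear. Any rational parametrisation of ${\cal F}=0$ with $JJ_s(2L-3J)\not\equiv0$ gives a linear equation with rational coefficients. The choice $J=s$ covers $A_{c_1,c_2}$ when exactly one of $\kappa,c_2$ vanishes. When both vanish, $I_2$ is constant by~\eqref{m}, and the Remark applies.

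\item The leading term of the Gurevich--Pitaevskii asymptotics is computed in~\cite{OF} as an application of~\eqref{KudSol}. We have not revisited that computation. Theorem~3 supplies the formula in exactly the form used there.
\end{itemize}

\end{document}
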